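# Global regularity for the modified quasi-geostrophic equation with dissipation along one or two directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constantin, Iyer and Wu proved global regularity for the active scalar with velocity $\Lambda^{\alpha-1}R^\perp\theta$ and dissipation $\Lambda^\alpha$, $0<\alpha\le1$. We extend their theorem to every symmetric Lévy operator whose symbol is comparable to $|\xi|^\alpha$. This includes SQG with dissipation $|\partial_1|+|\partial_2|$, a case left open by Ye. We also show that, for $\alpha<1$, dissipation $|\partial_1|^a$ in a single direction gives global regularity for every $a>\alpha$. For SQG the same holds if the second direction has dissipation of any positive order. No smallness of the data is assumed.

## 1. Introduction

Fix $0<\alpha\le 1$ and consider, on $\mathbb R^2$,
$$\partial_t\theta+u\cdot\nabla\theta+L\theta=0,\qquad u=\nabla^\perp\Lambda^{\alpha-2}\theta,\qquad \theta(0)=\theta^0, \tag{1.1}$$
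where $\Lambda=(-\Delta)^{1/2}$. The case $\alpha=1$ is the surface quasi-geostrophic (SQG) equation. Throughout, $L$ is a *symmetric Lévy operator*, that is, a Fourier multiplier with symbol
$$P(\xi)=\xi\cdot Q\xi+\int(1-\cos z\cdot\xi)\,\nu(dz).$$
Here $Q\ge0$ is a symmetric matrix, and $\nu$ is a symmetric positive measure on $\mathbb R^2\setminus\{0\}$ with $\int\min(1,|z|^2)\,d\nu<\infty$. Examples are $\kappa\Lambda^\alpha$ and
$$L=\kappa_1|\partial_1|^a+\kappa_2|\partial_2|^b,\qquad 0<b\le a\le2. \tag{1.2}$$

### Previous results

For $L=\kappa\Lambda^\alpha$, Constantin, Iyer and Wu [5] proved that $L^2$ data give global solutions that are smooth for $t>0$. The case $\alpha=1$ is due to Kiselev–Nazarov–Volberg [8] and Caffarelli–Vasseur [3]. Miao and Xue [10] treated $1<\alpha<2$. Logarithmically supercritical equations were treated by Dabkowski–Kiselev–Silvestre–Vicol [6], Xue–Zheng [13] and Lazar–Xue [9]. In these works, and in the linear theory of [4], the kernel of $L$ is bounded below near the origin by a positive radial function. Thus diffusion acts in every direction.

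For SQG with dissipation (1.2), the best range I know is that of Ye [14, 15]:
$$a(1+b)>2. \tag{1.3}$$
Amara [1] lowered the regularity required of the data in part of this range. Wu, Xu and Ye [12] treated $L=-\partial_1^2$. The critical case $a=b=1$ is stated as open in [15], where it is proved only for data small in $L^\infty$.

### New results

As in [5], a *Leray–Hopf solution* is a distributional solution in $L^\infty(0,\infty;L^2)\cap L^2(0,\infty;\dot H^{\alpha/2})$. No energy inequality is assumed.

**Theorem 1 (critical order).** *Suppose that, for some $K\ge1$,*
$$K^{-1}|\xi|^\alpha\le P(\xi)\le K|\xi|^\alpha. \tag{1.4}$$
*Then every $\theta^0\in L^2$ has a Leray–Hopf solution of (1.1), and every Leray–Hopf solution belongs to $C^\infty((0,\infty)\times\mathbb R^2)$.*

The theorem of [5] is the case $P=\kappa|\xi|^\alpha$. In Theorem 1 the measure $\nu$ may be carried by two lines, or even be purely atomic.

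**Theorem 2 (one direction).** *Suppose that, for some $c>0$, $a>\alpha$ and $0\le b\le a$,*
$$1+P(\xi)\ge c\,(|\xi_1|^a+|\xi_2|^b). \tag{1.5}$$
*If $\alpha=1$, assume $b>0$.*

1. *Every $\theta^0\in H^s$, $s\ge3$, has a unique global solution in $L^\infty_{\rm loc}([0,\infty);H^s)$. If $\alpha<1$, then*
$$\|\theta(t)\|_{H^s}\le Ce^{Ct}\|\theta^0\|_{H^s},$$
*where $C$ depends on the datum only through $\|\theta^0\|_\infty$.*
2. *If $b>0$, every $\theta^0\in L^2$ has a global solution in $L^\infty_tL^2$ that is smooth for $t>0$.*

When $b=0$, condition (1.5) requires no dissipation in $x_2$.

**Corollary.** *Let $L$ be given by (1.2) with $\kappa_1,\kappa_2>0$. If $a>\alpha$, or if $a=b=\alpha$, then every $L^2$ datum has a global solution that is smooth for $t>0$. If $\alpha<1$ and $a>\alpha$, then $H^3$ solutions are global even when $\kappa_2=0$.*

For SQG this replaces (1.3) by $a>1$ and adds the point $a=b=1$. The exponent $a=\alpha$ is critical for the scaling $\theta(\lambda^\alpha t,\lambda x)$, so the corollary covers all $a$ above the scaling threshold.

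The results do not cover $a=\alpha>b$, or SQG with $\kappa_2=0$. They do not address isotropic supercritical dissipation, and they are independent of the logarithmic results cited above.

### Method

Every term of the nonlinearity contains an $x_1$-derivative. A plain energy estimate using only $\theta\in L^\infty$ can exploit this when $a>2\alpha$. To reach $a>\alpha$, we weight the energy by an average of $\theta^2$ over all small scales. The dissipation of $\theta$ itself then produces a second coercive term, which supplies the missing half of the derivative. Using $\theta^2$ as an auxiliary function is Bernstein's idea; see [2] for a nonlocal version.

Theorem 1 rests on a Hölder estimate that uses only bounds on the symbol. Its proof combines Nash's inequality and logarithmic transform [11], the moving frame of [3], and a compactness argument. We pass to weak solutions by the method of DiPerna and Lions [7], and finish with an $L^2$ version of the bootstrap in [5].

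## 2. Preliminaries

Write $\langle x\rangle=(1+|x|^2)^{1/2}$, $d_zf=f(\cdot+z)-f$, and
$$\{f,g\}=\nabla^\perp f\cdot\nabla g=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g.$$
Set
$$\Gamma(f,g)=\nabla f\cdot Q\nabla g+\tfrac12\int d_zf\,d_zg\,\nu(dz),\qquad \mathcal E(f,g)=\int\Gamma(f,g)=\int fLg,$$
with $\Gamma(f)=\Gamma(f,f)$ and $\mathcal E(f)=\mathcal E(f,f)$. Then $L(f^2)=2fLf-2\Gamma(f)$. The product rule and Cauchy–Schwarz give
$$\Gamma(fg)\le2g^2\Gamma(f)+2\|f\|_\infty^2\Gamma(g),\qquad \Gamma(k*f)\le\|k\|_1\,|k|*\Gamma(f). \tag{2.1}$$
The Sobolev inequality gives
$$\|\nabla^\perp\Lambda^{\alpha-2}f\|_{2/\alpha}\lesssim\|f\|_2. \tag{2.2}$$

**The linear equation.** Call a drift *regular* if it is divergence free and bounded together with all its derivatives. For such a drift, let $S(t,\tau)$ be the solution operator of
$$\partial_t\theta+u\cdot\nabla\theta+L\theta=0. \tag{2.3}$$
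It preserves positivity, constants and integrals, so it contracts every $L^p$. Its adjoint is an operator of the same kind, with the drift reversed in sign and in time.

Suppose $P\gtrsim|\xi|^\alpha$. Splitting frequencies gives Nash's inequality $\|f\|_2^{2+\alpha}\lesssim\|f\|_1^\alpha\mathcal E(f)$. Together with $\frac d{dt}\|\theta\|_2^2=-2\mathcal E(\theta)$ and duality, it yields
$$\|S(t,\tau)\|_{L^1\to L^2}+\|S(t,\tau)\|_{L^2\to L^\infty}\le C(t-\tau)^{-1/\alpha}, \tag{2.4}$$
with $C$ independent of $u$. If instead $1+P\gtrsim|\xi|^b$ with $b>0$, the same argument applied to $e^{-(t-\tau)}S(t,\tau)$ gives the bound $C(t-\tau)^{-1/b}$ for $t-\tau\le1$.

**Dyadic blocks.** Let $\Delta_j$, $j\ge0$, be the inhomogeneous Littlewood–Paley projections. Their symbols are supported in $|\xi|\le2$ for $j=0$, and in $2^{j-1}\le|\xi|\le2^{j+1}$ for $j\ge1$. Put $\theta_j=\Delta_j\theta$ and $u_j=\Delta_ju$. For $j\ge1$ put $\psi_j=\Lambda^{\alpha-2}\theta_j$, so that $u_j=\nabla^\perp\psi_j$. For all $j\ge0$,
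$$\|\nabla u_j\|_\infty\lesssim2^{\alpha j}\|\theta_j\|_\infty. \tag{2.5}$$
For $j=0$ this holds because a smooth cutoff of a homogeneous symbol of degree $\alpha>0$ has an integrable kernel. A solution of (1.1) satisfies
$$(\partial_t+u\cdot\nabla+L)\theta_j=F_j:=u\cdot\nabla\theta_j-\Delta_j\operatorname{div}(u\theta). \tag{2.6}$$
We say that $f$ *has frequency $\lesssim2^n$* if $\hat f$ is supported in $|\xi|\le C2^n$, with $C$ an absolute constant.

## 3. Proof of Theorem 2

In §§3.1–3.4, $\theta$ is a smooth solution with values in $H^\infty=\bigcap_sH^s$. Replacing $\theta(t)$ by $A^{-1}\theta(t/A)$ and $L$ by $L/A$, where $A=\max(1,\|\theta^0\|_\infty)$, we may assume $|\theta|\le1$.

Fix $s\ge3$ and choose parameters as follows.

- If $\alpha<1$, take $\alpha<\sigma<\min(a,1)$ and $0<\eta<\sigma-\alpha$.
- If $\alpha=1$, take $\sigma=1$ and $0<\eta<1$ with $\eta a/(a-1)<b/s$.

Put $\mu=\sigma/a\in(0,1)$ and $\beta_p=2^{(\alpha-\sigma+\eta)p}$. Implicit constants do not depend on $\theta$ or $t$.

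### 3.1. The weight and the adapted norms

Let $h_n(z)=4^n\langle2^nz\rangle^{-3}$ for $n\ge0$. Fix an even Schwartz function $g\ge0$ with $g(0)>0$ and $\hat g$ supported in the unit ball. Define
$$g_0=g*h_0,\qquad g_n=4^ng(2^n\cdot)\ \ (n\ge1),\qquad G=c_G\sum_{n\ge0}2^{-\eta n}g_n,$$
where $c_G$ makes $\int G=1$. Summing the series shows that $G(z)\asymp|z|^{\eta-2}$ for $|z|\le1$ and $G(z)\asymp|z|^{-3}$ for $|z|\ge1$. Hence, uniformly in $n$,
$$h_n\lesssim2^{\eta n}G,\qquad h_n*G\lesssim G. \tag{3.1}$$
The first bound is immediate. For the second, split $\int h_n(z-y)G(y)\,dy$ at $|y|=|z|/2$. In the outer region, $G(y)\lesssim G(z)$. In the inner region, $h_n(z-y)\lesssim\min(|z|^{-2},|z|^{-3})$, and $G$ has mass $\lesssim\min(|z|^\eta,1)$.

At each time, set
$$\Phi=G*\theta^2,\qquad V=G*\Gamma(\theta),$$
and define
$$\|w\|_X^2=\|w\|_2^2+\mathcal E(w)+\int Vw^2,\qquad [w]=\|w\|_X^{\mu}\|w\|_2^{1-\mu},$$
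$$\|\phi\|_M=\inf\{A\ge0:\ |\phi|\le A\text{ and }\Gamma(\phi)\le A^2V\text{ pointwise}\}.$$
We will not need a triangle inequality for $[\cdot]$. By (1.5) and Hölder's inequality,
$$|w|_\sigma:=\||\partial_1|^{\sigma/2}w\|_2\lesssim[w]. \tag{3.2}$$

**Lemma 3.** *Let $|k|\lesssim h_n$. Then:*

(a) $[\phi w]\lesssim\|\phi\|_M[w]$.

(b) $[k*w]+[(|k|*w^2)^{1/2}]\lesssim[w]$ *and* $\|k*\phi\|_M\lesssim\|\phi\|_M$.

(c) $\|k*\theta\|_M+\|k*\theta^2\|_M\lesssim2^{\eta n/2}$. *Also $0\le\Phi\le1$ and $\Gamma(\Phi)\le4V$.*

(d) *If $f$ has frequency $\lesssim2^n$, and $N$ denotes either $[\cdot]$ or $\|\cdot\|_M$, then*
$$N(\partial_if)\lesssim2^nN(f),\qquad N(f(\cdot-z))\lesssim\langle2^nz\rangle^3N(f).$$

*Proof.* (a) By (2.1), multiplication by $\phi$ has norm $\lesssim\|\phi\|_M$ on both $X$ and $L^2$.

(b) Let $W$ be either $k*w$ or $(|k|*w^2)^{1/2}$. Then $W^2\lesssim h_n*w^2$ and $\Gamma(W)\lesssim h_n*\Gamma(w)$. For the second choice of $W$, this follows from the triangle inequality in $L^2(|k|\,dz)$. By (3.1), $h_n*V\lesssim V$. Therefore $\|W\|_X\lesssim\|w\|_X$ and $\|W\|_2\lesssim\|w\|_2$. Likewise $\Gamma(k*\phi)\lesssim\|\phi\|_M^2\,h_n*V\lesssim\|\phi\|_M^2V$.

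(c) Use (2.1), the bound $\Gamma(\theta^2)\le4\Gamma(\theta)$, and the first inequality in (3.1).

(d) Write $f=\chi_n*f$, where $\chi_n=4^n\chi(2^n\cdot)$ and $\chi$ is a fixed Schwartz function. Then $|\nabla\chi_n|\lesssim2^nh_n$ and $|\chi_n(\cdot-z)|\lesssim\langle2^nz\rangle^3h_n$. Apply (b). ∎

In particular, for $m\ge0$ and $l\ge1$,
$$\|\theta_m\|_M\lesssim2^{\eta m/2},\qquad\|\psi_l\|_M\lesssim2^{(\alpha-2+\eta/2)l},\qquad[\psi_l]\lesssim2^{(\alpha-2)l}[\theta_l]. \tag{3.3}$$

### 3.2. Jacobian estimates

**Lemma 4.** *Let $0\le p\le q$. Suppose that $\phi$ has frequency $\lesssim2^p$ and $f$ has frequency $\lesssim2^q$. Then*
$$\Big|\int\{\phi,f\}\,w\Big|\lesssim2^{q+(1-\sigma)p}\|\phi\|_M[f][w], \tag{3.4}$$
$$\Big|\int\{\phi,f\}\,w^2\Big|\lesssim2^{q+(1-\sigma)p}\|\phi\|_M\|f\|_M[w]^2. \tag{3.5}$$
*Moreover, let $k=4^qk^\circ(2^q\cdot)$, with $k^\circ$ in a fixed bounded set of Schwartz functions. If $\{\phi,f\}$ is replaced by the commutator $\{\phi,k*f\}-k*\{\phi,f\}$, both estimates hold with $2^{(2-\sigma)p}$ in place of $2^{q+(1-\sigma)p}$.*

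*Proof.* We first show that, with no restriction on the frequencies of $v$ and $w$,
$$\Big|\int\partial_1\phi\;vw\Big|\lesssim2^{(1-\sigma)p}\|\phi\|_M[v][w]. \tag{3.6}$$
Let $\hat\phi$ be supported in $|\xi|\le\lambda$, with $\lambda\asymp2^p$. Let $D$ be the multiplier with symbol $i\xi_1\mathbf 1_{|\xi_1|\le2\lambda}$, and define $T$ by
$$(\partial_1\phi)v=Tv+D(\phi v)-\phi Dv.$$
The operator $T$ is symmetric on $L^2$ and has norm $\lesssim\lambda\|\phi\|_\infty$. By the Leibniz rule, it annihilates functions with Fourier support in $|\xi_1|\le\lambda$. So only the parts of $v$ and $w$ with $|\xi_1|>\lambda$ contribute to $\int(Tv)w$, and
$$\Big|\int(Tv)w\Big|\lesssim\lambda^{1-\sigma}\|\phi\|_\infty|v|_\sigma|w|_\sigma.$$
Since $\sigma\le1$, Plancherel's theorem bounds the other two terms by
$$C\lambda^{1-\sigma}\big(|\phi v|_\sigma|w|_\sigma+|v|_\sigma|\phi w|_\sigma\big).$$
Now (3.2) and Lemma 3(a) give (3.6).

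For (3.4), apply (3.6) with $v=\partial_2f$ to the first term of the Jacobian. The second term satisfies
$$\Big|\int\partial_2\phi\,\partial_1f\,w\Big|\lesssim2^{(1-\sigma)q}|f|_\sigma|w\partial_2\phi|_\sigma\lesssim2^{p+(1-\sigma)q}\|\phi\|_M[f][w],$$
and $p+(1-\sigma)q\le q+(1-\sigma)p$.

For (3.5), apply (3.6) first to $\phi$ with $v=w\partial_2f$, and then to $f$ with $v=w\partial_2\phi$. The same two exponents appear.

Finally, the commutator equals
$$\int_0^1\!\!\int k(z)\,\big\{z\cdot\nabla\phi(\cdot-\tau z),\,f(\cdot-z)\big\}\,dz\,d\tau.$$
Apply (3.4) or (3.5) for each $(z,\tau)$ and use Lemma 3(d). This multiplies the bound by
$$C2^p\int|k(z)|\,|z|\,\langle2^qz\rangle^6\,dz\lesssim2^{p-q}.\qquad∎$$

### 3.3. Two commutators

The weight satisfies
$$(\partial_t+u\cdot\nabla+L)\Phi=-2V+\sum_{l\ge0}Z_l,\qquad Z_l=u_l\cdot\nabla(G*\theta^2)-G*(u_l\cdot\nabla\theta^2). \tag{3.7}$$

**Lemma 5.** *For $l\ge0$ we have $\|Z_l\|_\infty\lesssim2^{\alpha l}\|\theta_l\|_\infty$. For $l\ge1$ we also have $|\int Z_lw^2|\lesssim\beta_l[w]^2$.*

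*Proof.* Write $Z_l=c_G\sum_n2^{-\eta n}Z_{l,n}$, where $Z_{l,n}$ has $g_n$ in place of $G$. Since $u_l$ is divergence free,
$$Z_{l,n}(x)=\int\nabla g_n(z)\cdot\big(u_l(x)-u_l(x-z)\big)\,\theta^2(x-z)\,dz.$$
The first bound follows from (2.5) and $\int|z||\nabla g_n|\lesssim1$.

For the second bound, it suffices to show that $|\int Z_{l,n}w^2|\lesssim2^{\eta n/2}\beta_l[w]^2$. Let $r=\max(l,n)$. By the Fourier supports, we may replace $\theta^2$ in $Z_{l,n}$ by $f=\sum_{i\le r+3}\Delta_i(\theta^2)$. Lemma 3(c) gives $\|f\|_M\lesssim2^{\eta r/2}$. We claim that
$$\Big|\int Z_{l,n}w^2\Big|\lesssim2^{(2-\sigma)l}\|\psi_l\|_M\|f\|_M[w]^2.$$
If $n\ge l$, this is the commutator form of (3.5). If $n<l$, write
$$\int Z_{l,n}w^2=\int\{\psi_l,g_n*f\}\,w^2-\int\{\psi_l,f\}\,(g_n*w^2),$$
and apply (3.5) with $p=q=l$, together with Lemma 3(b), to each term. The claim and (3.3) finish the proof. ∎

Next, decompose the right side of (2.6) as
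$$F_j=\sum_{l,m\ge0}F_{jlm},\qquad F_{jlm}=u_l\cdot\nabla\Delta_j\theta_m-\Delta_j(u_l\cdot\nabla\theta_m).$$

**Lemma 6.** *Let $p=\min(l,m)$ and $q=\max(l,m)$. Then $F_{jlm}=0$ unless $q\ge j-3$. Moreover,*
$$\|F_{jlm}\|_2\lesssim2^{\alpha p}\|\theta_p\|_\infty\|\theta_q\|_2, \tag{3.8}$$
$$\Big|\int F_{jlm}\,w\Big|\lesssim\beta_p[\theta_q][w]\qquad\text{if }p\ge1. \tag{3.9}$$

*Proof.* The first statement follows from the Fourier supports. For the estimates we distinguish two cases.

*Case 1: $l\ge\max(1,m-2)$.* Then $q-2\le l\le q$, and we estimate the two terms of $F_{jlm}$ separately. Put the factor of index $p$ in $L^\infty$ and the other factor in $L^2$. This gives (3.8), with coefficient $2^{(\alpha-1)q+p}\le2^{\alpha p}$.

For (3.9), write
$$\int F_{jlm}w=\int\{\psi_l,\Delta_j\theta_m\}w-\int\{\psi_l,\theta_m\}\Delta_jw.$$
Apply (3.4), taking as $\phi$ the factor of index $p$. By (3.3) and Lemma 3(b), the coefficient of $[\theta_q][w]$ is at most a constant times
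$$2^{q+(1-\sigma)p}\,2^{(\alpha-2)q}\,2^{\eta p/2}\le\beta_p.$$
Both bounds use $\alpha\le1$.

*Case 2: $l=0$ or $l\le m-3$.* Then $p=l$ and $q=m$, and $F_{jlm}=0$ unless $|j-m|\le5$. Let $k_j$ be the kernel of $\Delta_j$. We have
$$F_{jlm}(x)=\int k_j(z)\big(u_l(x)-u_l(x-z)\big)\cdot\nabla\theta_m(x-z)\,dz,$$
so (3.8) follows from (2.5). If $l\ge1$, the commutator form of (3.4) gives the coefficient $2^{(2-\sigma)l}\|\psi_l\|_M\lesssim\beta_l$. ∎

### 3.4. The weighted energy

Let $w=\theta_j$. By (2.6),
$$(\partial_t+u\cdot\nabla+L)w^2=2wF_j-2\Gamma(w).$$
Combining this with (3.7), and writing $Z=\sum_lZ_l$, we obtain
$$\frac d{dt}\int(9+\Phi)w^2=2\int(9+\Phi)\big(wF_j-\Gamma(w)\big)-2\int Vw^2+\int Zw^2-2\mathcal E(\Phi,w^2).$$
The symmetry of $\nu$ gives $\mathcal E(\Phi,w^2)=2\int w\,\Gamma(\Phi,w)$. Since $\Gamma(\Phi)\le4V$,
$$2|\mathcal E(\Phi,w^2)|\le8\int|w|V^{1/2}\Gamma(w)^{1/2}\le\int Vw^2+16\,\mathcal E(w).$$
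Therefore
$$\frac d{dt}\int(9+\Phi)\theta_j^2+\|\theta_j\|_X^2\le\|\theta_j\|_2^2+2\int F_j\,(9+\Phi)\theta_j+\int Z\theta_j^2. \tag{3.10}$$

Define
$$E=\sum_j4^{sj}\int(9+\Phi)\theta_j^2\asymp\|\theta\|_{H^s}^2,\qquad Y=\sum_j4^{sj}\|\theta_j\|_X^2.$$
Hölder's inequality gives $\sum_j4^{sj}[\theta_j]^2\le Y^\mu E^{1-\mu}$. Lemma 3 gives $[(9+\Phi)\theta_j]\lesssim[\theta_j]$.

Fix an integer $J\ge1$, multiply (3.10) by $4^{sj}$, and sum over $j$. Use (3.9) for $1\le p\le J$, and (3.8) for the other $p$. Similarly, use the second bound of Lemma 5 for $1\le l\le J$, and the first for the other $l$. The sums over $q$ are controlled by Young's inequality,
$$\sum_j4^{sj}\sum_{q\ge j-3}x_qx_j\lesssim\sum_j4^{sj}x_j^2.$$
The result is
$$E'+Y\lesssim\Big(1+\sum_{p>J}2^{\alpha p}\|\theta_p\|_\infty\Big)E+\Big(\sum_{p=1}^J\beta_p\Big)Y^\mu E^{1-\mu}.$$

This holds for every $J$ at every time. Since $s\ge3$, Bernstein's inequality gives $2^{\alpha p}\|\theta_p\|_\infty\lesssim2^{-p}E^{1/2}$. Choose $2^J\asymp(1+E)^{1/2}$. Then the first bracket is bounded. The second is bounded if $\alpha<1$, and is $\lesssim(1+E)^{\eta/2}$ if $\alpha=1$. Young's inequality yields
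$$E'+\tfrac12Y\le C(1+E)^\varepsilon E,\qquad
\varepsilon=\begin{cases}0,&\alpha<1,\\[2pt] \dfrac{\eta a}{2(a-1)}<\dfrac b{2s},&\alpha=1.\end{cases} \tag{3.11}$$
For $\alpha<1$, this gives $E(t)\le e^{Ct}E(0)$.

If $b>0$, then $1+P\gtrsim\langle\xi\rangle^b$, and interpolation gives
$$Y\gtrsim\|\theta\|_{H^{s+b/2}}^2\gtrsim\|\theta^0\|_2^{-b/s}E^{1+b/(2s)}.$$
So (3.11) implies $E'\le C'-c'E^{1+b/(2s)}$, with constants that now depend also on an upper bound for $\|\theta^0\|_2$. Consequently,
$$E(t)\le\max(E(0),C''),\qquad E(t)\le C''(1+t^{-2s/b}). \tag{3.12}$$

### 3.5. Construction of solutions

Estimate (3.8) does not use the dissipation, and it gives
$$\frac d{dt}\sum_j4^{sj}\|\theta_j\|_2^2\lesssim\|\theta\|_{H^3}\|\theta\|_{H^s}^2.$$
The usual Friedrichs scheme therefore produces local $H^\infty$ solutions from $H^\infty$ data, which continue while their $H^3$ norm is bounded. By §3.4 they are global.

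By (2.2), the difference $w$ of two $H^3$ solutions $\theta,\tilde\theta$ satisfies
$$\frac d{dt}\|w\|_2^2\lesssim\|\nabla\theta\|_{2/(1-\alpha)}\|w\|_2^2\lesssim\|\theta\|_{H^3}\|w\|_2^2.$$
This proves uniqueness. It also lets us pass to the limit from mollified $H^s$ data, which proves part 1.

For part 2, mollify $\theta^0\in L^2$. By the version of (2.4) with exponent $1/b$, the corresponding solutions are uniformly bounded in $L^2\cap L^\infty$ at each time $t_0>0$. Starting (3.12) at $t_0$ gives uniform bounds in every $H^s$ for $t\ge2t_0$. The equation then bounds all time derivatives. So a subsequence converges in $C^\infty_{\rm loc}((0,\infty)\times\mathbb R^2)$ to a solution.

For each test function $\varphi$, (2.2) bounds $\frac d{dt}\int\theta\varphi$ uniformly along the sequence. Hence the limit attains $\theta^0$ weakly in $L^2$. The convergence is strong because $\|\theta(t)\|_2\le\|\theta^0\|_2$. ∎

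## 4. A Hölder estimate from bounds on the symbol

From now on assume (1.4). Then $Q=0$, and averaging $P$ over $|\xi|\le1/r$ gives
$$\int\min(1,|z|^2/r^2)\,\nu(dz)\le CKr^{-\alpha}\qquad(r>0). \tag{4.1}$$

**Proposition 7.** *Let $q=8/\alpha$. Let $u$ be a regular drift such that, at all times and for every ball $B$ of radius $r>0$,*
$$\Big(\frac1{|B|}\int_B|u-u_B|^q\Big)^{1/q}\le Ar^{1-\alpha}, \tag{4.2}$$
*where $u_B$ is the mean of $u$ over $B$. There are $\delta,C>0$, depending only on $\alpha,K,A$, such that solutions of (2.3) with data in $C_b^\infty$ satisfy*
$$[\theta(t)]_{C^\delta}\le Ct^{-\delta/\alpha}\|\theta(0)\|_\infty.$$

The following lemma takes the place of a pointwise lower bound on the kernel. Let $h=\langle x\rangle^{-3}$ and
$$I(f)=\iint h(x)\,(d_zf(x))_+^2\,\nu(dz)\,dx.$$

**Lemma 8.** *Given $R,\varepsilon_1>0$, there is $\varepsilon_2=\varepsilon_2(\alpha,K,R,\varepsilon_1)>0$ with the following property. If $0\le f\le1$ and $I(f)\le\varepsilon_2$, then $\|f-\bar f\|_{L^2(B_R)}\le\varepsilon_1$ for some constant $\bar f$.*

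*Proof.* Suppose not. Take counterexamples $f_n,\nu_n$, with symbols $P_n$ satisfying (1.4) and $I_n(f_n)\to0$. Set
$$m_n(z)=\int\min\big(h(x),h(x+z)\big)\,|d_zf_n(x)|^2\,dx.$$
By symmetry, $\int m_n\,d\nu_n\le2I_n(f_n)\to0$.

For $\chi\in C_c^\infty$, (1.4) and (2.1) give
$$\|\chi f_n\|_{\dot H^{\alpha/2}}^2\lesssim\int\chi^2\Gamma_n(f_n)+\mathcal E_n(\chi)\le C_\chi.$$
Here jumps with $|z|\le1$ are controlled by $\int m_n\,d\nu_n$, and the others by (4.1). Along a subsequence, therefore, $f_n\to f$ in $L^2_{\rm loc}$, and hence in $L^2(h\,dx)$. Thus $m_n$ converges uniformly to the continuous function $m$ defined in the same way from $f$.

By (4.1), we may also assume that $\nu_n$ converges vaguely on $\mathbb R^2\setminus\{0\}$ to a measure $\nu_\infty$. The same bound shows that very small and very large jumps contribute uniformly little to $P_n(\xi)$, for fixed $\xi$. So the symbol $P_\infty$ of $\nu_\infty$ is the pointwise limit of $P_n$, and it satisfies (1.4).

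Passing to the limit gives $\int m\,d\nu_\infty=0$. Every point of $\operatorname{supp}\nu_\infty$ is therefore a period of $f$. If $f$ is not constant, its periods form a proper closed subgroup of $\mathbb R^2$. Such a subgroup lies in $\{z:z\cdot\xi\in2\pi\mathbb Z\}$ for some $\xi\ne0$. Then $P_\infty(\xi)=0$, contrary to (1.4). Hence $f$ is constant, which contradicts the choice of $f_n$. ∎

*Proof of Proposition 7.* The hypotheses are invariant under translations and under the scaling
$$\theta(r^\alpha t,rx),\qquad r^{\alpha-1}u(r^\alpha t,rx),\qquad r^\alpha P(\xi/r).$$
We first work on $0\le t\le1$. Pass to the frame centered at the solution of $x'(t)=u_{B_1(x(t))}(t)$ with $x(1)=0$. In this frame $u_{B_1}=0$.

Comparing means over dyadic balls shows that the $L^q$ mean of $|u|$ over $B_R$ is $\lesssim AR^{1-\alpha}\log(2R)$ for $R\ge1$. Since $2/q=\alpha/4$, summing over dyadic annuli gives
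$$\sup_t\big\|u(t,y)\langle y\rangle^{\alpha/2-1}\big\|_{L^q_y}\le C. \tag{4.3}$$

**Step 1: kernel bounds.** Write $S(1,t)f(x)=\int\rho_t(x,y)f(y)\,dy$. Each $\rho_t(x,\cdot)$ is a probability density, and by (2.4) it is bounded by $C(1-t)^{-2/\alpha}$. Its norm in $L^{q/(q-1)}$ is thus at most $C(1-t)^{-1/4}$.

Let $\varphi=\langle y\rangle^{\alpha/2}$. By (4.1),
$$|L\varphi|\lesssim\int\min(|z|^2,|z|^{\alpha/2})\,d\nu\le C.$$
Duhamel's formula reads
$$S(1,t)\varphi=\varphi-\int_t^1S(1,\tau)(u\cdot\nabla\varphi+L\varphi)\,d\tau.$$
Together with (4.3), it gives
$$\int\rho_t(x,y)\langle y\rangle^{\alpha/2}\,dy\le C_1\qquad(|x|\le1,\ 0\le t<1). \tag{4.4}$$
To justify this for the unbounded function $\varphi$, apply the formula to $N\tanh(\varphi/N)$, which obeys the same bounds, and let $N\to\infty$.

**Step 2: decay of oscillation.** We claim that there is $c_0=c_0(\alpha,K,A)\in(0,1)$ such that
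$$\operatorname*{osc}_{\overline B_1}\theta(1)\le(1-c_0)\operatorname*{osc}_{\mathbb R^2}\theta(0). \tag{4.5}$$
Normalize so that $0\le\theta\le1$. For $\ell>0$, define $f\in[0,1]$ by
$$\theta=\Theta(f),\qquad\Theta(r)=\frac{e^{\ell r}-1}{e^\ell-1}.$$
Since $e^{\ell f}$ solves (2.3),
$$(\partial_t+u\cdot\nabla+L)f=\frac1\ell\int\big(e^{\ell d_zf}-1-\ell d_zf\big)\,d\nu\ge\frac\ell2\int(d_zf)_+^2\,d\nu.$$
Integrate against $h$. By (4.1) and (4.3), $Lh$ and $u\cdot\nabla h$ are bounded in $L^1$. Hence
$$\int_0^{1/2}I(f(t))\,dt\le C/\ell, \tag{4.6}$$
with $C$ independent of $\ell$.

Let $C_2$ bound $\rho_t$ for $t\le1/2$. Choose $R$ with $C_1R^{-\alpha/2}\le1/4$, and $\varepsilon_1$ with $16C_2\varepsilon_1^2\le1/4$. Then fix $\ell$ so large that, by (4.6), Lemma 8 applies to $f(t_*)$ for some $t_*\le1/2$.

The subset of $B_R$ where $|f(t_*)-\bar f|>1/4$ has measure at most $16\varepsilon_1^2$. By (4.4) and these choices, for every $|x|\le1$ the density $\rho_{t_*}(x,\cdot)$ gives mass at least $1/2$ to the set $\{|f(t_*)-\bar f|\le1/4\}$.

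If $\bar f\ge1/2$, it follows that $\theta(1)\ge\frac12\Theta(1/4)$ on $\overline B_1$. If $\bar f<1/2$, it follows that $1-\theta(1)\ge\frac12(1-\Theta(3/4))$ there. This proves (4.5). By uniform approximation, (4.5) also holds for bounded Lipschitz data.

**Step 3: contraction of a Hölder seminorm.** Suppose $[\theta(0)]_{C^\delta}\le1$, where $0<\delta\le\alpha/4$. For $R\ge1$, truncate $\theta(0)$ to the interval of values that it takes on $\overline B_R$. The truncation has oscillation at most $(2R)^\delta$. The remainder vanishes on $B_R$ and is bounded by $|y|^\delta$. By (4.4) and (4.5),
$$\operatorname*{osc}_{\overline B_1}\theta(1)\le(1-c_0)(2R)^\delta+2C_1R^{-\alpha/4}.$$
Choose first $R$ large and then $\delta$ small, so that the right side is at most $1-c_0/2$.

By scaling and translation, whenever $r=|x-y|\le t^{1/\alpha}$,
$$|\theta(t,x)-\theta(t,y)|\le(1-c_0/2)\,r^\delta\,[\theta(t-r^\alpha)]_{C^\delta}. \tag{4.7}$$
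Let $H=\sup_{0<t\le T}t^{\delta/\alpha}[\theta(t)]_{C^\delta}$, which is finite, and let $0<\lambda<1$. Use (4.7) when $r^\alpha\le\lambda t$, and the maximum principle otherwise. This gives
$$H\le(1-c_0/2)(1-\lambda)^{-\delta/\alpha}H+2\lambda^{-\delta/\alpha}\|\theta(0)\|_\infty.$$
For small $\lambda$, the coefficient of $H$ on the right is less than $1$, and the proposition follows. ∎

## 5. Proof of Theorem 1

**Existence.** Apply Theorem 2 to $L-\epsilon\Delta$, with mollified data. The energy identity bounds these solutions in $L^\infty_tL^2\cap L^2_t\dot H^{\alpha/2}$. By (2.2), the velocities are bounded in $L^\infty_tL^{2/\alpha}$. The Aubin–Lions lemma gives a subsequence of solutions converging strongly in $L^2_{\rm loc}$, and its limit is a Leray–Hopf solution.

Now let $\theta$ be any Leray–Hopf solution, taken weakly continuous in $L^2$. Its velocity lies in $L^\infty_tL^{2/\alpha}\cap L^2_t\dot H^{1-\alpha/2}$.

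**Uniqueness for the linear equation with this drift.** Let $w\in L^\infty_tL^2\cap L^2_t\dot H^{\alpha/2}$ solve (2.3) on $[t_0,T]$, with $w(t_0)=0$. Its spatial mollification $w_\epsilon=\zeta_\epsilon*w$ solves (2.3) with right side
$$r_\epsilon(x)=-\int\nabla\zeta_\epsilon(z)\cdot d_{-z}u(x)\;d_{-z}w(x)\,dz.$$
This formula uses $\operatorname{div}u=0$. By Plancherel's theorem and dominated convergence, as $z\to0$,
$$\|d_zu\|_{L^2_{t,x}}=o(|z|^{1-\alpha/2}),\qquad\|d_zw\|_{L^2_{t,x}}=o(|z|^{\alpha/2}).$$
Hence $r_\epsilon\to0$ in $L^1_{t,x}$.

Test the equation with $\gamma'(w_\epsilon)$, where $\gamma(r)=\sqrt{1+r^2}-1$. The transport term vanishes. The term containing $L$ is nonnegative, because $\gamma'$ is increasing. Since $|\gamma'|\le1$,
$$\int\gamma(w_\epsilon(t))\le\|r_\epsilon\|_{L^1_{t,x}}\to0.$$
Thus $w=0$.

**Boundedness and Hölder continuity.** Fix $t_0\ge0$. Mollify $u\mathbf 1_{t>t_0}$ in space and time, mollify $\theta(t_0)$ in space, and solve (2.3) with these regular drifts and data. The solutions are bounded in the energy class, and the drifts converge strongly in $L^2_{\rm loc}$. Every weak limit therefore solves the linear equation with drift $u$ and datum $\theta(t_0)$. By uniqueness, it equals $\theta$.

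Taking $t_0=0$ and using (2.4), we obtain
$$\|\theta(t)\|_\infty\le Ct^{-1/\alpha}\|\theta^0\|_2.$$
For $\alpha<1$ we have $[u]_{C^{1-\alpha}}\lesssim\|\theta\|_\infty$, and for $\alpha=1$ we have $\|u\|_{BMO}\lesssim\|\theta\|_\infty$. So (4.2) holds uniformly for $t\ge t_0>0$, by the John–Nirenberg inequality in the second case. Mollification preserves (4.2). Proposition 7 now shows that $\theta$ is bounded in $C^\delta$ for $t\ge2t_0$, for some $\delta\in(0,\alpha)$. On this time interval, $u$ is bounded in $C^{1-\alpha+\delta}$.

**Smoothness.** Work on $t\ge2t_0$. For $j\ge5$, split $\theta=\theta'+\theta''$, with $\theta'=\sum_{m\le j-4}\theta_m$. Keeping $u$ fixed, the contribution of $\theta''$ to $F_j$ is
$$\int\nabla k_j(z)\cdot\big(u(x)-u(x-z)\big)\,\theta''(x-z)\,dz.$$
Its $L^2$ norm is $\lesssim2^{(\alpha-\delta)j}\|\theta''\|_2$.

The contribution of $\theta'$ is $-\sum_{|l-j|\le2}\Delta_j(u_l\cdot\nabla\theta')$. Here $\|u_l\|_2\lesssim2^{(\alpha-1)j}\|\theta_l\|_2$ and $\|\nabla\theta'\|_\infty\lesssim2^{(1-\delta)j}$. Testing (2.6) with $\theta_j$ therefore gives
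$$\frac d{dt}\|\theta_j\|_2+c2^{\alpha j}\|\theta_j\|_2\le C2^{(\alpha-\delta)j}\Big(\sum_{m\ge j-3}\|\theta_m\|_2^2\Big)^{1/2}.$$

Suppose $\theta$ is bounded in $H^s$ on $[t_1,T]$, where $s\ge0$ and $t_1\ge2t_0$. Then
$$\|\theta_j(t)\|_2\lesssim e^{-c2^{\alpha j}(t-t_1)}+2^{-(s+\delta)j}.$$
So $\theta$ is bounded in $H^{s+\delta/2}$ on $[t_2,T]$, for every $t_2>t_1$. Starting from $s=0$ and iterating gives bounds in every $H^s$ on compact subintervals of $(2t_0,\infty)$. The equation then gives all time derivatives. Since $t_0>0$ is arbitrary, Theorem 1 follows. ∎

## References

1. M. Amara, *Global regularity of semi-critical case of anisotropic quasi-geostrophic equations in Sobolev spaces*, arXiv:2407.04090.
2. X. Cabré, S. Dipierro, E. Valdinoci, *The Bernstein technique for integro-differential equations*, Arch. Ration. Mech. Anal. 243 (2022).
3. L. Caffarelli, A. Vasseur, *Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation*, Ann. of Math. 171 (2010).
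4. D. Chamorro, S. Menozzi, *Fractional operators with singular drift: smoothing properties and Morrey–Campanato spaces*, arXiv:1412.7483.
5. P. Constantin, G. Iyer, J. Wu, *Global regularity for a modified critical dissipative quasi-geostrophic equation*, Indiana Univ. Math. J. 57 (2008); arXiv:0803.1318.
6. M. Dabkowski, A. Kiselev, L. Silvestre, V. Vicol, *Global well-posedness of slightly supercritical active scalar equations*, Anal. PDE 7 (2014); arXiv:1203.6302.
7. R. DiPerna, P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989).
8. A. Kiselev, F. Nazarov, A. Volberg, *Global well-posedness for the critical 2D dissipative quasi-geostrophic equation*, Invent. Math. 167 (2007).
9. O. Lazar, L. Xue, *Regularity results for a class of generalized surface quasi-geostrophic equations*, arXiv:1802.07705.
10. C. Miao, L. Xue, *Global well-posedness for a modified critical dissipative quasi-geostrophic equation*, J. Differential Equations 252 (2012).
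11. J. Nash, *Continuity of solutions of parabolic and elliptic equations*, Amer. J. Math. 80 (1958).
12. J. Wu, X. Xu, Z. Ye, *Global regularity for several incompressible fluid models with partial dissipation*, J. Math. Fluid Mech. 19 (2017).
13. L. Xue, X. Zheng, *Note on the well-posedness of a slightly supercritical surface quasi-geostrophic equation*, J. Differential Equations 253 (2012).
14. Z. Ye, *On the global regularity for anisotropic dissipative surface quasi-geostrophic equation*, arXiv:1709.03073.
15. Z. Ye, *Global regularity and time decay for the SQG equation with anisotropic fractional dissipation*, arXiv:2012.02956.
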